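# Adsorption on a periodically corrugated substrate beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-step adsorption on a corrugated substrate, filling followed by wetting, survives thermal fluctuations in three dimensions. The effective interfacial Hamiltonian is treated exactly on a lattice, for arbitrary stiffness and a wide class of binding potentials. For every smooth, symmetric, nonplanar groove shape of sufficiently large but finite period, the free energy has a kink at a filling point distinct from the wetting point. As the period grows, the filling point tends to the value given by macroscopic thermodynamics with the exact planar contact angle, and the latent heat stays bounded away from zero. The transition is collective: it relies on the coupling of neighboring grooves across the crests, for which we derive a lower bound.

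PACS numbers: 68.08.Bc, 68.35.Rh, 05.70.Np

## I. Introduction

Wetting of planar substrates has been studied both in mean-field theory and by rigorous methods [1,2]. For periodically corrugated substrates, Rascón, Parry and Sartori [3] and Rejmer and Napiórkowski [4] found that wetting can be preceded by a first-order unbending, or filling, transition. This scenario has since been examined for other binding potentials [5], in Landau theory [6] and in density functional theory [7]. These are all mean-field or macroscopic calculations.

Much less is known about fluctuations. An approximate renormalization group has been applied to wetting of a corrugated wall [8]. The closest rigorous results we know are low-temperature expansions of the wall tension in lattice models [9]. They include a transition between the Wenzel and Cassie regimes for defects whose size grows with the system.

The survival of the filling transition at finite period is not obvious. A single groove is effectively one-dimensional, so a first-order transition in it is rounded [10]. An array of grooves is two-dimensional, but the interface remains bound to the crests, and in the macroscopic description the grooves are independent. We show that the transition nevertheless exists for every smooth symmetric corrugation of large period. The fluctuations are not assumed to be weak, and the order of the planar wetting transition plays no role.

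In Chapter II we analyze the macroscopic problem for a general shape. Chapter III defines the fluctuating model, states the results, and derives those concerning the free energy and wetting. In Chapter IV we prove the existence of the filling transition. Chapter V contains the summary.

## II. Thermodynamic description

The substrate is translationally invariant in one direction and has period $2a$ in the other. In units of $a$ its height is a Lipschitz function $B(x)$, even and of period 2. It suffices to consider $x\in[0,1]$.

Let $K>0$ be the interfacial stiffness and $F=K\theta^2/2$ the binding free energy on the planar substrate, both in units of $k_BT$. Here $\theta$ is the contact angle. In the small-slope description, a film of rescaled thickness $u\geq0$, $u\in H^1(0,1)$, has the excess free energy

$$I_F[u]=\frac K2\int_0^1(u'+B')^2dx-F\,|C(u)|,\qquad C(u)=\{x:u(x)=0\}.\tag{2.1}$$

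This is a functional of the Alt–Caffarelli type [11]. We also admit the unbound configuration $u\equiv\infty$, with $I_F=0$, and put $e(F)=\min I_F$.

A sequence with bounded $I_F$ has a subsequence which converges uniformly, possibly to $\infty$. Both terms of Eq. (2.1) are lower semicontinuous, so minimizers exist. Along a convergent minimizing sequence each term must converge separately. Thus, for $F>0$:

**(S)** Every minimizing sequence has a subsequence converging uniformly to a minimizer, and its contact sets $C$ converge in measure.

Denote the pointwise minimum and maximum by $\wedge$ and $\vee$. These operations preserve the sum of the gradient terms, so

$$I_{F_1}[u_1\wedge u_2]+I_{F_2}[u_1\vee u_2]=I_{F_1}[u_1]+I_{F_2}[u_2]-(F_1-F_2)\,|C(u_2)\setminus C(u_1)|.\tag{2.2}$$

If $u_1,u_2$ are minimizers for $F_1\geq F_2$, it follows that $u_1\wedge u_2$ is a minimizer for $F_1$. If $F_1>F_2$, then also $C(u_2)\subset C(u_1)$ up to a null set.

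We call an interval $J$, relatively open in $[0,1]$, a *pocket* at $F_f>0$ if there is a function $u_J>0$ on $J$ with the following property. Every minimizer of $I_{F_f}$ either vanishes on $J$ or satisfies $u\geq u_J$ on $J$, and both cases occur. The minimizers at other values of $F$ then obey

$$u=0\ \text{ on }J\quad(F>F_f),\qquad u\geq u_J\ \text{ on }J\quad(F<F_f).\tag{2.3}$$

For the first statement take in Eq. (2.2) $F_2=F_f$ and $u_2=0$ on $J$. For the second take $F_1=F_f$ and $u_1>0$ on $J$. Then $u_1\wedge u_2$ is a minimizer at $F_f$ which is positive almost everywhere on $J$, so it is at least $u_J$.

We now show that **every nonconstant $B$ of class $C^1$ has a pocket**. For such $B$ one has $B'(0)=B'(1)=0$. The trial profile $u=(\max B-\delta-B)_+$ with small $\delta$ gives

$$e(F)\leq\int_{\{B\geq\max B-\delta\}}\Big(\frac K2B'^2-F\Big)dx<0\qquad(F>0).\tag{2.4}$$

Hence every minimizer has a zero. Let $F_f$ be the infimum of those $F$ for which $u=0$ is a minimizer. It is at most $K\max B'^2/2$. It is positive because $I_F[0]>0$ for small $F$. By continuity $u=0$ is a minimizer at $F_f$.

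Let $U$ be a component of $\{u>0\}$ for a minimizer $u$. On $U$ the interface $u+B$ is linear. Its slope $\gamma$ is zero if $U$ contains 0 or 1, and is the mean of $B'$ over $U$ otherwise. Setting $u=0$ on $U$ cannot lower $I_F$, so

$$\theta^2|U|\leq\int_U(B'^2-\gamma^2)\,dx=\int_U(B'-\gamma)^2dx.\tag{2.5}$$

Thus $B'$ varies by at least $\theta$ on $U$. By uniform continuity, $|U|\geq d_0>0$ whenever $F\geq F_f/2$. Letting $F\nearrow F_f$ and using (S), we obtain a nonzero minimizer at $F_f$.

By (S), among the nonzero minimizers at $F_f$ there is one, $u_J$, whose positivity set has the least measure. Let $J$ be a component of that set. For any minimizer $u$, the function $\tilde u=u\wedge u_J$ is also a minimizer. If $\tilde u\equiv0$, then $u=0$ on $J$. Otherwise $|C(\tilde u)|=|C(u_J)|$, so the gradient terms of $\tilde u$ and $u_J$ agree. Since $\tilde u-u_J$ vanishes on $C(u_J)$ and $u_J+B$ has the slopes just described, these terms differ by $\frac K2\int(\tilde u'-u_J')^2$. Therefore $\tilde u=u_J$, that is, $u\geq u_J$. So $J$ is a pocket.

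As an example take $B=\alpha(1-\cos\pi x)$ and put

$$\theta_f^2=\max_{0<x\leq1}\frac1x\int_0^xB'^2=(\pi\alpha\sin\pi x_f)^2,\qquad\tan2\pi x_f=2\pi x_f .\tag{2.6}$$

The maximum is unique, with $x_f\approx0.715$ and $\theta_f\approx0.780\,\pi\alpha$. Truncating $u+B$ at $\max B$ shows that minimizers vanish at the crest. The variance of $B'$ on any interval is at most $(\pi\alpha)^2/4<\theta_f^2$, so at $\theta=\theta_f$ Eq. (2.5) allows only $U=[0,x)$. Such a profile has $I_F[u]-I_F[0]=\frac K2\int_0^x(\theta_f^2-B'^2)$. There are therefore exactly two minimizers, and $J=[0,x_f)$. Eq. (2.6) is the small-slope form of the filling condition of Ref. [4].

A similar comparison for the cusped substrate $B=\alpha x^2$, $|x|\leq1$, gives the pocket $J=[0,1)$ at $\theta_f^2=4\alpha^2/3$. The saw-shaped substrate has no pocket, because all filling heights are degenerate at its threshold [4].

Finally, let a half-period contain several smooth depressions separated by crests of equal height. Minimizers vanish at these crests, and the above argument applies to each depression separately. Its threshold $F_f$ scales as the square of its depth. One can thus obtain any prescribed number of pockets with distinct thresholds.

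## III. The fluctuating interface

### IIIa. The effective Hamiltonian

The lattice spacing serves as the short-wavelength cutoff, and $a$ is an integer. Let $\Lambda$ be the torus with sides $a2^n$ and $2^n$, and let $N=|\Lambda|$. For a site $i=(i_1,i_2)$, let $x(i)\in[0,1]$ be the distance of $(i_1+\frac12)/a$ from the even integers. The substrate height is $b_i=aB(x(i))$, the interface height is $f_i$, and the film thickness is $l_i=f_i-b_i$. In units of $k_BT$,

$$\mathcal H=\frac K2\sum_{\langle ij\rangle}(f_i-f_j)^2+\sum_i\omega_t(l_i),\qquad\omega_t(l)=\omega_0(l)-t\,g(l).\tag{3.1}$$

The function $\omega_0\geq0$ is bounded and measurable. The function $g$ is nonincreasing, with $0\leq g\leq1$ and $g(0^+)>0$. Both tend to zero at infinity. This class includes square wells, potentials with a barrier, and algebraic tails. It also includes the exponential potential of Refs. [3,4], restricted to $l\geq0$. As there, heating corresponds to decreasing $t$.

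The partition function $Z$ is the integral of $e^{-\mathcal H}$ over $0\leq l_i\leq R$. The ceiling $R$ is removed after the thermodynamic limit:

$$p_{a,R}(t)=\lim_{n\to\infty}\frac{\ln Z}N-p_{\rm free},\qquad p_a(t)=\lim_{R\to\infty}p_{a,R}(t).\tag{3.2}$$

Here $p_{\rm free}=\frac12\int\ln(2\pi/\varepsilon_k)$ and $\varepsilon_k=K(4-2\cos k_1-2\cos k_2)$, and the integral denotes the average over the Brillouin zone. The first limit exists because the interaction is bounded, periodic and of finite range. The second is monotone. Both functions are convex, nondecreasing and 1-Lipschitz in $t$. The excess free energy per site is $-p_a$.

Dropping the constraint at all sites but one gives $p_a\leq\max(t,0)$. For $B=0$ and $\omega=0$ the limit is exactly zero. To see this, center the allowed interval and insert a mass term $e^{-m^2\sum f_i^2/2}$. By Šidák's inequality [12], the Gaussian probability that all $|f_i|\leq R/2$ is at least the product of the single-site probabilities. Now let $R\to\infty$ and then $m\to0$. For general $B$ and $\omega$, confining $f$ to a wide slab far above the crests then gives $p_a\geq0$.

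From now on $F(t)$ denotes $p_a(t)$ for $B=0$. It is the *exact* planar binding free energy. It vanishes for $t\leq0$ and diverges as $t\to\infty$. The wetting points are

$$t_w=\max\{t:F(t)=0\},\qquad t_w(a)=\max\{t:p_a(t)=0\}.\tag{3.3}$$

By convexity, the one-sided derivatives $F'_\pm$ are positive for $t>t_w$.

The symmetry lines of the substrate cut $\Lambda$ into strips of width $a$. A *row* is a line of $a$ sites across one strip. Given $s\in(0,1)$, we *mark* in each row the site with $x(i)=(\lfloor sa\rfloor+\frac12)/a$.

**Theorem.** *Let $K>0$ be arbitrary.*

**(A)** *$p_a(t)\to-e(F(t))$ as $a\to\infty$.*

**(B)** *$t_w(a)\geq t_w$ for every $a$. If $B$ is of class $C^1$, then $t_w(a)\to t_w$.*

**(C)** *Let $J$ be a pocket at $F_f$, and define $t_f>t_w$ by $F(t_f)=F_f$. For every sufficiently large $a$, the function $p_a$ is not differentiable at some point $t_f(a)$, where $t_f(a)\to t_f$ and*

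$$\liminf_{a\to\infty}\big[p'_{a,+}(t_f(a))-p'_{a,-}(t_f(a))\big]\geq|J|\,F'_-(t_f)>0.\tag{3.4}$$

**(D)** *In the setting of (C), fix $s\in J\cap(0,1)$ and $\delta>0$, and put $h=u_J(s)/5$. For large $a$ and every $R\geq a^2$, two periodic Gibbs states coexist at some $t$ with $|t-t_f|\leq\delta$. With probability at least $1-\delta$, a marked site has $l_i\leq2ha$ in the first state and $l_i\geq3ha$ in the second.*

We use two standard tools. The first is the FKG inequality [13]: for ferromagnetic pair interactions and arbitrary single-site weights, nondecreasing functions have nonnegative covariance. It remains valid when some heights are fixed.

The second is the chessboard estimate [14]. Tile the torus by congruent rectangles $Q$, an even number in each direction, whose sides bisect bonds and lie on reflection symmetry lines of the measure. The Gaussian nearest-neighbor coupling is reflection positive across such lines. For functions $\Psi_Q\geq0$ of the heights in $Q$,

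$$\Big\langle\prod_Q\Psi_Q\Big\rangle\leq\prod_Q\|\Psi_Q\|.\tag{3.5}$$

To obtain $\|\Psi\|$, one places a reflected copy of $\Psi$ in every rectangle, averages the product, and takes the root of order equal to the number of rectangles. On events, $\|\cdot\|$ is monotone and subadditive.

### IIIb. Bounds on the free energy

Functionals like Eq. (2.1) were derived for gradient interfaces with weak self-potentials by Funaki and Sakagawa [15]. We need bounds which allow for a hard wall and a fixed microscopic potential. The lower bound is

$$\liminf_{a\to\infty}\ \inf_{R\geq a^2}p_{a,R}(t)\geq-e(F(t)).\tag{3.6}$$

To prove it, take a finite minimizer $u$ and put $u_\delta=(u-\delta)_+$ and $\bar u_i=au_\delta(x(i))$. Tile $\Lambda$ by squares of side $L$, a power of two. Call a square bound if $\bar u=0$ throughout it. Since $u_\delta$ vanishes near $C(u)$, the fraction of bound squares is at least $|C(u)|-o(1)$ as $a\to\infty$.

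We construct a trial measure with independent squares. In a bound square let $l=\psi$, where $\psi$ has the planar Gibbs distribution on the $L\times L$ torus with ceiling $R_1$. In the other squares let $l=\bar u+r+\psi$, where $\psi$ has the same distribution but with $\omega=0$. These configurations respect the ceiling $a^2$ for large $a$.

By the Gibbs variational principle, $\ln Z$ is at least the entropy of this measure minus its mean energy. Inside each square $\langle\psi_i\rangle$ is constant, so the cross terms between $\nabla\psi$ and $\nabla(\bar u+b)$ average to zero. By the Cauchy–Schwarz inequality, the profile $\bar u+b$ costs at most $\frac K2\int(u_\delta'+B')^2$ per site. The additional cost of bonds between squares is $O(L^{-1/2})$ per site at fixed $R_1$ and $r$. The bonds which close the small tori are absent, which only lowers the energy.

Now let $n$, $a$, $L$, and then $R_1$ and $r$ tend to infinity, in this order. Bound squares contribute $p_{\rm free}+F(t)$ per site, and the others contribute $p_{\rm free}$. Since $u_\delta\to u$ in $H^1$ as $\delta\to0$, Eq. (3.6) follows.

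In the upper bound we include two sources. For an interval $J$ and a continuous real function $\Phi$ on $[0,\infty]$, define

$$G_J=\frac1N\sum_{x(i)\in J}g(l_i),\qquad\bar\Phi=\frac aN\sum_{i\ \rm marked}\Phi(l_i/a).$$

We claim that

$$\begin{aligned}&\limsup_{a\to\infty}\ \sup_R\ \limsup_{n\to\infty}\ \frac1N\ln\Big(Z\big\langle e^{N(\tau G_J+\bar\Phi)}\big\rangle\Big)-p_{\rm free}\\&\qquad\leq-\min_u\Big\{I_{F(t)}[u]-[F(t+\tau)-F(t)]\,|C(u)\cap J|-\Phi(u(s))\Big\}.\end{aligned}\tag{3.7}$$

The idea, in the spirit of coarse graining in the van der Waals limit [16], is to split $f$ into a smooth field $\chi$ of small entropy and a massive field $\psi=f-\chi$. Let $A$ be $-K$ times the lattice Laplacian, with eigenvalues $\varepsilon_k$. For $m>0$, Gaussian integration mode by mode gives

$$e^{-\frac12(f,Af)}=\prod_k\frac{\varepsilon_k+m^2}{m\sqrt{2\pi}}\int d\chi\,\exp\Big\{-\frac{(\chi,A\chi)}2-\frac{|A\chi|^2}{2m^2}-\frac{(\psi,A\psi)}2-\frac{m^2|\psi|^2}2\Big\}.\tag{3.8}$$

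Put $v=\chi-b$, so that $l=v+\psi$. Let $t_i=t+\tau$ if $x(i)\in J$ and $t_i=t$ otherwise. Let $w_i(l)=e^{-\omega_{t_i}(l)}$ on $[0,R]$ and $w_i=0$ elsewhere. Put $\bar t=|t|+|\tau|$ and choose $r>0$ with $r^2\geq32\bar t/m^2$. We divide the coefficient of $|\psi|^2$ as $m^2/8+m^2/4+m^2/8$ and use the three parts in turn.

*Step 1.* Define the variational problem for a single row,

$$E_a=\inf_{\chi,\ l\geq0}\Big\{\frac1a\Big[\frac K2\sum_{j=0}^{a-2}(\chi_{j+1}-\chi_j)^2+\sum_{j=0}^{a-1}\Big(\frac{m^2}8(l_j-v_j)^2-F(t_j)\mathbf 1_{v_j<r}\Big)\Big]-\Phi(l_{\lfloor sa\rfloor}/a)\Big\}.$$

Discarding all bonds which do not lie within a row gives

$$\frac12(\chi,A\chi)+\frac{m^2}8|\psi|^2-N\bar\Phi\geq NE_a+\sum_iF(t_i)\mathbf 1_{v_i<r}.\tag{3.9}$$

*Step 2.* At fixed $\chi$, apply Eq. (3.5) with single-site rectangles to the massive Gaussian field:

$$\int d\psi\,e^{-\frac12(\psi,A\psi)-\frac{m^2}4|\psi|^2}\prod_iw_i(v_i+\psi_i)\leq\prod_i\Big[\int d\psi\,e^{-\frac12(\psi,A\psi)-\frac{m^2}4|\psi|^2}\prod_jw_i(v_i+\psi_j)\Big]^{1/N}.\tag{3.10}$$

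Dropping the mass bounds each bracket by the planar partition function at $t_i$. If $v_i\geq r$ we use instead

$$\ln w_i(v_i+\psi_j)\leq\bar t\,g(r/2)+4\bar t\,\psi_j^2/r^2\leq\bar t\,g(r/2)+m^2\psi_j^2/8,$$

which leaves a massive Gaussian integral. Thus the logarithm of Eq. (3.10) is at most

$$N\big[p_{\rm free}+\bar t\,g(r/2)+o(1)\big]+\sum_iF(t_i)\mathbf 1_{v_i<r},$$

uniformly in $\chi$ as $n\to\infty$. The last sum cancels the one in Eq. (3.9).

*Step 3.* We have $|\psi|^2\geq N\,{\rm dist}(\bar v,[0,R])^2$, where $\bar v$ is the spatial mean of $v$. The last part of the mass term therefore bounds the integral over the zero mode of $\chi$ by $e^{o(N)}$. The other modes are integrated with the weight $e^{-|A\chi|^2/2m^2}$. Together with the prefactor of Eq. (3.8) they give $e^{N(\eta_m+o(1))}$, where $\eta_m=\int\ln(1+m^2/\varepsilon_k)$ tends to zero with $m$.

The left-hand side of Eq. (3.7) is therefore at most $\eta_m+\bar t\,g(r/2)-\liminf_aE_a$.

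To evaluate the last term, take nearly optimal rows. Their energies are bounded, so $\sum_j(l_j-v_j)^2=O(a)$ and $\max_j|l_j-v_j|=o(a)$. The linear interpolations of $\chi/a$ have bounded Dirichlet integrals. Along a subsequence, $v/a$ and $l/a$ thus converge uniformly to the same $u\geq0$, possibly $u\equiv\infty$. Where $u>0$, the indicator $\mathbf 1_{v_j<r}$ eventually vanishes. By lower semicontinuity and Fatou's lemma, $\liminf E_a$ is at least the minimum in Eq. (3.7), for all $m$ and $r$.

Letting $r\to\infty$ and then $m\to0$ proves Eq. (3.7). Without sources, Eqs. (3.6) and (3.7) give (A).

We also need a concentration estimate. Fix $t_0>t_w$ and $\sigma\in\{0,\pm1\}$. Put $W=\sigma G_J+\bar\Phi$ and

$$W_0=\max\big\{\sigma F'_\sigma(t_0)\,|C(u)\cap J|+\Phi(u(s))\ :\ u\text{ minimizes }I_{F(t_0)}\big\},$$

where the first term is absent for $\sigma=0$. For each $\delta>0$ there are $c,\epsilon>0$, independent of $a$ and $R$, such that

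$$P(W\geq W_0+\delta)\leq e^{-cN}\qquad\text{for }|t-t_0|\leq\epsilon.\tag{3.11}$$

Here and in Chapter IV, $a$ is large, $R\geq a^2$ is arbitrary, and $n$ is large depending on both.

Indeed, apply Eq. (3.7) at $t_0$ with sources $\tau=\sigma\lambda$ and $\lambda\Phi$. As $\lambda\searrow0$, the perturbed minimizers form a minimizing sequence for $I_{F(t_0)}$. By (S), the right-hand side is at most $-e(F(t_0))+\lambda W_0+o(\lambda)$. For a small fixed $\lambda$, Eq. (3.6) then gives $N^{-1}\ln\langle e^{\lambda NW}\rangle\leq\lambda(W_0+\delta/2)$ at $t_0$. Changing $t$ by $\epsilon$ changes the left-hand side of this inequality by at most $2\epsilon$. Chebyshev's inequality yields Eq. (3.11) with $\epsilon=\lambda\delta/8$ and $c=\lambda\delta/4$.

### IIIc. The wetting transition

Use Eq. (3.10) with $v=-b$ and $\tau=0$, bound each bracket by the planar partition function, and let $m\to0$. This gives, for every shape and period,

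$$0\leq p_a(t)\leq F(t).\tag{3.12}$$

Hence $t_w(a)\geq t_w$: corrugation never raises the wetting temperature. If $B$ is of class $C^1$ and $t>t_w$, then (A) and Eq. (2.4) give $p_a(t)>0$ for large $a$. This proves (B).

## IV. The filling transition

Fix a pocket $J$, a point $s\in J\cap(0,1)$, and $h=u_J(s)/5$. Every minimizer at $F_f$ has $u(s)=0$ or $u(s)\geq5h$. Call a marked site *low* if $l_i\leq2ha$ and *high* if $l_i\geq3ha$. The marked sites of one strip form a column.

We show that a column keeps its type over a length exponential in $a^{4/3}$, while adjacent columns are coupled with a strength at least $e^{-O(a)}$ per unit length. Long segments of columns are therefore strongly coupled. A related mechanism orders weakly coupled Kac chains [17]. In the present problem the weak coupling is not a parameter of the model and has to be derived.

### IVa. Order along a groove

Choose $\Phi=1$ on $[h,4h]$, with $\Phi=0$ at 0 and on $[5h,\infty]$. For $\sigma=0$ and $t_0=t_f$ we have $W_0=0$. By Eq. (3.11), the probability that all marked sites lie in the band $[ha,4ha]$ is at most $e^{-cN}$ when $|t-t_f|\leq\epsilon$. Using the $N/a$ rows as the rectangles in Eq. (3.5), we obtain

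$$P(d\text{ given marked sites lie in the band})\leq e^{-cad}.\tag{4.1}$$

For bonds $\beta$ parallel to the grooves, Gaussian domination [18] gives

$$\Big\langle\exp\sum_\beta\lambda_\beta\nabla_\beta l\Big\rangle\leq\exp\sum_\beta\frac{\lambda_\beta^2}{2K}.\tag{4.2}$$

It applies because the substrate is invariant in this direction. Indeed, after completing the squares, the ratio of the two sides is ${\rm Tr}(TU_1\cdots TU_{2^n})/{\rm Tr}\,T^{2^n}$. Here $T\geq0$ is the transfer operator along the grooves and the $U_j$ are unitary shifts of the heights. Hölder's inequality for traces bounds the ratio by one.

Call such a bond *steep* if $|\nabla_\beta l|\geq a^{2/3}$. Taking $\lambda_\beta=\pm Ka^{2/3}$ gives

$$P(d\text{ given bonds are steep})\leq\big(2e^{-Ka^{4/3}/2}\big)^d.\tag{4.3}$$

Consider a segment of a column, of length at least $a$, which is neither entirely low nor entirely high. If it has no steep bond, it contains a site with $2ha<l_i<3ha$. It then contains $\lfloor ha^{1/3}\rfloor$ consecutive sites in the band.

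### IVb. Coupling between the grooves

Given all other heights, $l_i$ has a density on $[0,R]$ proportional to $e^{-\omega_t(l)-2K(l-c_i)^2}$, where

$$c_i=\frac14\sum_{j\sim i}(l_j+b_j-b_i).$$

The point $c_i$ lies within $\max|B'|$ of $[0,R]$. Integrating over the unit subinterval nearest to $c_i$ bounds the normalization from below. The density is thus bounded above, uniformly in $a$, in $R\geq1$, in the other heights, and in $t$ near $t_f$. Its variance is therefore at least a constant $\nu>0$, and we may assume $K\nu\leq1$.

The derivative of the conditional mean of $l_i$ with respect to $S_i=\sum_{j\sim i}l_j$ is $K$ times this variance. Hence the conditional mean minus $K\nu S_i$ is nondecreasing.

Now fix the heights at all marked sites. For unmarked sites $i\neq j$ and an unmarked neighbor $i'$ of $i$, the FKG inequality gives

$${\rm Cov}(l_i,l_j)\geq K\nu\,{\rm Cov}(S_i,l_j)\geq K\nu\,{\rm Cov}(l_{i'},l_j).$$

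Also ${\rm Var}(l_j)\geq\nu$. If $i$ and $j$ are joined by a path of $d$ steps through unmarked sites, it follows that

$${\rm Cov}(l_i,l_j)\geq\nu(K\nu)^d.\tag{4.4}$$

This holds for all values of the marked heights.

Integrate out the unmarked heights. The density $\rho$ of the marked heights is a product of single-site factors and $e^{\Xi}$, with $\Xi$ smooth. For distinct marked sites,

$$\frac{\partial^2\Xi}{\partial l_i\partial l_j}=K\mathbf 1_{i\sim j}+K^2\sum_{i'\sim i,\ j'\sim j}{\rm Cov}(l_{i'},l_{j'})\geq0,\tag{4.5}$$

where $i',j'$ are unmarked. If $i$ and $j$ lie in adjacent columns and $i_2=j_2$, Eq. (4.4) bounds this derivative from below by

$$\kappa=K^2\nu(K\nu)^{2a}.\tag{4.6}$$

Divide the columns into two families according to the periodic pattern $1,2,2,1,\dots$, and denote their heights by $\xi$ and $\eta$. There are $N/2a$ pairs $i,j$ of the kind just described with one site in each family. Let $\xi^+,\eta^+$ be entirely high and $\xi^-,\eta^-$ entirely low. Every component of $\xi^+-\xi^-$ and $\eta^+-\eta^-$ is at least $ha$. Integrating Eq. (4.5) along these two differences gives

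$$\rho(\xi^+,\eta^-)\,\rho(\xi^-,\eta^+)\leq e^{-\kappa h^2aN/2}\,\rho(\xi^+,\eta^+)\,\rho(\xi^-,\eta^-),$$

because the single-site factors cancel.

We integrate this inequality over all four arguments. The two probabilities on the left are equal, since translation by $2a$ exchanges the families. Those on the right are at most one. Therefore

$$P(\text{one given family is entirely low and the other entirely high})\leq e^{-\kappa h^2aN/4}.\tag{4.7}$$

### IVc. Coexistence and latent heat

Let $M=2^{\lceil a^{7/6}\rceil}$ and cut the strips into blocks of size $a\times M$. A *cell* is a $2\times2$ group of blocks. It is *bad* unless its marked sites are all low or all high.

By Chapter IVa, a bad cell contains a steep bond in one of its columns, or a run of $\lfloor ha^{1/3}\rfloor$ marked sites in the band, or one entirely low and one entirely high column. Reflecting the last event over the torus produces the event in Eq. (4.7). A tiling has $N/4aM$ cells. Subadditivity and Eqs. (4.1), (4.3) and (4.7) give

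$$\|\text{bad cell}\|\leq z_a:=8Me^{-Ka^{4/3}/2}+4Me^{-ca\lfloor ha^{1/3}\rfloor}+2e^{-\kappa h^2a^2M}.\tag{4.8}$$

Since $\ln M$ is of order $a^{7/6}$ and $\ln(1/\kappa)=O(a)$, we have $z_a\to0$. The bound is uniform in $R\geq a^2$ and $|t-t_f|\leq\epsilon$.

Call the link between two adjacent blocks *broken* unless their marked sites are all low or all high. Assign to each cell its bottom and left links. The cells form four tilings of the torus, so any $d$ broken links determine at least $d/8$ bad cells of one tiling. By Eq. (3.5), $d$ given links are broken with probability at most $z_a^{d/8}$.

Suppose that two marked sites are neither both low nor both high. Then a dual circuit of broken links either surrounds one of their blocks or winds around the torus. There are $O(d\,3^d)$ circuits of the first kind of length $d$. There are $O(N3^d)$ of the second kind, and these have $d\geq2^n/M$. Summing over circuits, we obtain for any two marked sites

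$$P(\text{both low or both high})\geq1-\delta_a-o(1)\quad(n\to\infty),\qquad\delta_a\to0\quad(a\to\infty).\tag{4.9}$$

We now follow the strategy of Kotecký and Shlosman [19]. Let $\zeta$ be continuous and nondecreasing, equal to 0 on $[0,2h]$ and to 1 on $[3h,\infty]$. Let $Y=\bar\zeta$ be its average over the marked sites. Eq. (4.9) implies

$$\langle Y(1-Y)\rangle\leq\delta_a+o(1).\tag{4.10}$$

Fix a small $\delta>0$ and put $q_\pm=|J|F'_\pm(t_f)\leq1$. Every minimizer at $F_f$ satisfies $|C(u)\cap J|=|J|\,[1-\zeta(u(s))]$. Apply Eq. (3.11) at $t_f$ with $\sigma=\pm1$ and $\Phi=\pm q_\pm\zeta$. With probability tending to one as $n\to\infty$,

$$q_-(1-Y)-\delta\leq G_J\leq q_+(1-Y)+\delta.\tag{4.11}$$

We take $\epsilon<\min(\delta,t_f-t_w)$, independent of $a$, so small that Eqs. (4.9)–(4.11) hold for $|t-t_f|\leq\epsilon$.

Next apply Eq. (3.11) at $t_0=t_f\pm\epsilon$ with $\sigma=0$ and $\Phi=\pm\zeta$. By Eq. (2.3), $\langle Y\rangle<\frac12$ at $t_f+\epsilon$ and $\langle Y\rangle>\frac12$ at $t_f-\epsilon$. Thus $\langle Y\rangle=\frac12$ at some intermediate point $t_n$. Along a subsequence, $t_n\to t_{a,R}$ and the torus measures at $t_n$ converge to a periodic Gibbs state.

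In this state let $y_-$ and $y_+$ be the spatial fractions of low and high marked sites. Each has mean at most $\frac12$. By Eq. (4.9),

$$\langle\max(y_-,y_+)\rangle\geq\langle y_-^2+y_+^2\rangle\geq1-\delta_a.$$

For small $\delta_a$, both events $y_\pm\geq1-\sqrt{\delta_a}$ therefore have positive probability. They are translation-invariant tail events, so conditioning on them gives two periodic Gibbs states. This proves (D).

It remains to exhibit the kink. By Eq. (4.10), at $t_n$ each of the events $Y\leq\delta$ and $Y\geq1-\delta$ has probability at least $\frac12-\delta$ for large $a$. Eq. (4.11) then gives

$${\rm Var}\,G_J\geq(\tfrac12-2\delta)^2(q_--4\delta)^2.$$

Let $G=N^{-1}\sum_ig(l_i)$. Since $g$ is monotone, the FKG inequality gives ${\rm Var}\,G\geq{\rm Var}\,G_J$.

On the other hand, $N^{-1}\ln\langle e^{\lambda NG}\rangle$ at $t_n$ converges to $p_{a,R}(t_{a,R}+\lambda)-p_{a,R}(t_{a,R})$. By Chebyshev's inequality, $G$ concentrates on the interval between the one-sided derivatives of $p_{a,R}$ at $t_{a,R}$. A variable confined to an interval has variance at most a quarter of its squared length. Therefore

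$$p'_{a,R,+}(t_{a,R})-p'_{a,R,-}(t_{a,R})\geq(1-4\delta)(q_--4\delta).\tag{4.12}$$

Neither this bound nor the required size of $a$ depends on $R$. Let $R\to\infty$ along a sequence for which $t_{a,R}$ converges, and call the limit $t_f(a)$. The convex functions $p_{a,R}$ converge locally uniformly to $p_a$, and limits of supporting lines are supporting lines. So Eq. (4.12) holds for $p_a$ at $t_f(a)$, with $|t_f(a)-t_f|\leq\delta$. Letting $\delta$ tend to zero sufficiently slowly with $a$ proves (C).

For the sinusoidal substrate the bound (3.4) is sharp whenever $F$ is differentiable at $t_f$. The two minimizers have contact lengths 1 and $1-x_f$, so the slope of $-e(F(t))$ jumps by $x_fF'(t_f)$. By (A) and convexity this is also an asymptotic upper bound on the jump of $p_a'$. Hence

$$F(t_f(a))\to\frac K2(\pi\alpha\sin\pi x_f)^2,\qquad p'_{a,+}(t_f(a))-p'_{a,-}(t_f(a))\to x_fF'(t_f).\tag{4.13}$$

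## V. The summary

The two-step scenario of Refs. [3,4] holds for the fully fluctuating interface in three dimensions. For every nonconstant, even, periodic shape of class $C^1$ and every sufficiently large period,

$$t_w\leq t_w(a)<t_f(a),$$

and the transition at $t_f(a)$ is of first order. On heating, the depressions first fill discontinuously while the interface stays bound. It unbinds at a separate point, which approaches the planar wetting point as the period grows. In this limit, fluctuations affect the location of filling only through the exact planar contact angle. Substrates with several depressions per period can have any prescribed number of such filling transitions.

The filling transition belongs to the array of grooves as a whole. The coupling across the crests, absent from the macroscopic functional, is bounded below in Eq. (4.6). It suffices because each groove keeps its state over a length much greater than the inverse of that bound.

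Several questions remain open. The proof gives no explicit value of the period beyond which the transition exists, and it does not determine the order of the wetting transition. Parts (C) and (D) do not cover the saw-shaped substrate, which has no pocket. The method also relies on the reflection symmetry of the grooves and on the quadratic gradient term in Eq. (3.1).
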